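\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\mf}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A short proof of the large friction limit]{A short proof of the large friction limit for the Vlasov equation with nonlocal forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo and Choi on the large friction limit from a Vlasov equation with local alignment and nonlocal forces to the aggregation equation. Both equations are written as ordinary differential equations in one Hilbert space of random variables. There, a sum of three norms satisfies a linear Gr\"onwall inequality whose constant does not depend on the strength of the friction or of the alignment. No intermediate Euler system, relative entropy identity, or smallness assumption is needed. The argument also improves the error in the squared $2$-Wasserstein distance from $\mathcal O(\e)$ in time average to the optimal order $\mathcal O(\e^2)$ at every time.
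\end{abstract}

\maketitle

\section{Introduction}

Consider a probability density $f=f(x,v,t)$ of particles with position $x\in\R^d$ and velocity $v\in\R^d$, evolving from an initial density $f_0$ according to
\begin{equation}\label{kin}
\pa_t f+v\cdot\nabla_x f-\nabla_v\cdot\big((\gamma v+\lambda(\nabla V+\nabla W\star\rho_f))f\big)=\beta\,\nabla_v\cdot\big((v-u_f)f\big).
\end{equation}
The spatial density and the local velocity are given by
\[
\rho_f:=\int_{\R^d}f\,dv,\qquad \rho_fu_f:=\int_{\R^d}vf\,dv,
\]
with $u_f:=0$ where $\rho_f=0$. The parameter $\gamma>0$ measures the friction, $\lambda>0$ the forces due to the confinement potential $V$ and the interaction potential $W$, and $\beta\ge0$ the local alignment of Karper, Mellet and Trivisa \cite{KMT13}.

We fix the ratio $\kappa:=\lambda/\gamma$ and set, for a probability measure $\sigma$ on $\R^d$,
\[
b[\sigma]:=-\kappa(\nabla V+\nabla W\star\sigma).
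\]
Then \eqref{kin} is the continuity equation in phase space for the vector field
\begin{equation}\label{field}
A(x,v,t):=\big(v,\ -\gamma(v-b[\rho_f])-\beta(v-u_f)\big).
\end{equation}
For large $\gamma$ the velocities relax quickly to $b[\rho_f]$. One therefore expects $\rho_f$ to approach a solution of the \emph{aggregation equation}
\begin{equation}\label{agg}
\pa_t\rho+\nabla\cdot(\rho\,b[\rho])=0,\qquad \rho|_{t=0}=\rho_0.
\end{equation}
The error will be measured in the distance
\[
W_2(\mu,\nu):=\min_{\pi}\Big(\iint|x-y|^2\,d\pi(x,y)\Big)^{1/2}
\]
on the space $\mathcal P_2(\R^d)$ of probability measures with finite second moment, where $\pi$ ranges over the couplings of $\mu$ and $\nu$.

Without local alignment, limits of this kind were obtained by compactness by Jabin \cite{Jab00}, by Fetecau and Sun \cite{FS15}, and by Fetecau, Sun and Tan \cite{FST16}. Carrillo and Choi \cite{CC20} proved a rate of convergence for \eqref{kin} by passing through the damped pressureless Euler system. Their proof combines a relative entropy estimate, a lemma bounding $W_2$ by the relative entropy, global strong solutions of the Euler system with a Lipschitz bound uniform in $\gamma$, and the overdamped limit of \cite{CCT19}.

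Later works on related models use an energy modulated by the limiting velocity. See \cite{Cho21} for the Euler system, \cite{CC21} for particles, and \cite{CJ21} for kinetic equations with singular forces. That method avoids an intermediate system. It still needs a relative energy inequality, bounds on the derivatives of the limiting velocity, and a separate estimate of the distance between the densities. For the Vlasov--Fokker--Planck equation, Choi and Tse \cite{CT22} use an intermediate equation for the variable $x+v/\gamma$. The squared error has second order in the small parameter in \cite{CT22} and, for well-prepared data, in \cite{Cho21}.

The purpose of this note is to prove the theorem of \cite{CC20} with a single differential inequality. We realize $f(t)$ and $\rho(t)$ as the laws of random variables $(X,\dot X)$ and $Y$, write $B(X):=b[\rho_f](X)$, and consider the sum of $L^2$ norms
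\begin{equation}\label{Q}
Q:=\|X-Y\|+\frac1\gamma\Big(\|\dot X-B(X)\|+\|B(X)\|\Big).
\end{equation}
The velocity is compared with the force field generated by $f$ itself. As a result, the friction acts on $\dot X-B(X)$ as pure damping, and the alignment has a favourable sign. The damping cancels exactly the error that $\dot X-B(X)$ causes in $\|X-Y\|$. What remains is $Q'\le2LQ$, where $L$ is a Lipschitz constant of $B$.

Several ingredients come from earlier work. The closest is \cite[Section 4]{FS15}, where Fetecau and Sun derive a differential inequality for the $L^1$ analogue of $\|\dot X-B(X)\|$, in the case $\beta=0$ and $V=0$, and use it in a compactness argument. The underlying separation into slow and fast variables is Tikhonov's \cite{Tik52}, and the coupling of trajectories is Dobrushin's \cite{Dob79}. The lift to a Hilbert space is due to Lions \cite{Car13}; see \cite{FKS26} for its recent use in Newtonian dynamics. The superposition principle is applied to the spatial density in \cite{FK19,CC20}, whereas we apply it in phase space. The contribution here is the functional \eqref{Q} and the resulting proof, which works directly for weak solutions and for every $\beta\ge0$.

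To state the result we fix some terminology. A \emph{weak solution} of \eqref{kin} or \eqref{agg} is a family of probability densities, respectively measures, that satisfies the equation and the initial condition against smooth test functions compactly supported in space and in $t\in[0,T)$. We always take the narrowly continuous representative in time (see Proposition \ref{prop_sup}). The total energy is
\[
\mf(f):=\frac12\iint|v|^2f\,dxdv+\frac\lambda2\iint\big(V(x)+V(y)+W(x-y)\big)\rho_f(x)\rho_f(y)\,dxdy,
\]
and the \emph{energy inequality} requires that, for almost every $t$,
\begin{equation}\label{energy}
\mf(f(t))+\int_0^t\!\!\iint\big(\beta|v-u_f|^2+\gamma|v|^2\big)f\,dxdvds\le\mf(f_0).
\end{equation}
Our hypothesis on the potentials is that of \cite{CC20}, without the higher derivatives of $W$ required there.
\begin{itemize}
\item[{\bf (H)}] $V(x)=c_V|x|^2/2$, $W$ is even, $\nabla W\in\W^{1,\infty}(\R^d)$, and $c_V+c_W>0$, where
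\[
c_W:=\inf_{x\ne y}\frac{(x-y)\cdot(\nabla W(x)-\nabla W(y))}{|x-y|^2}.
\]
\end{itemize}

\begin{theorem}\label{thm_main}
Let $T,\kappa>0$ and assume {\bf (H)}. For $\e>0$, let $f^\e$ be a weak solution of \eqref{kin} on $[0,T]$ with $\beta=\kappa\gamma=\lambda=1/\e$ that satisfies \eqref{energy}, and suppose that
\[
\sup_{\e>0}\iint(|v|^2+V)f_0^\e\,dxdv<\infty.
\]
Let $\rho\in\mc([0,T];\mathcal P_2(\R^d))$ be a weak solution of \eqref{agg}, and write $\rho^\e:=\rho_{f^\e}$. Then there is a constant $C$, independent of $\e$, such that
\begin{equation}\label{main}
\sup_{0\le t\le T}W_2^2(\rho^\e(t),\rho(t))\le C\e^2+CW_2^2(\rho_0^\e,\rho_0).
\end{equation}
In particular, for $\e\le1$,
\begin{equation}\label{main_cc}
\int_0^TW_2^2(\rho^\e(t),\rho(t))\,dt\le\mathcal O(\e)+CT\,W_2^2(\rho_0^\e,\rho_0).
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{main_cc} is \cite[Theorem 1.1]{CC20}. That theorem assumes in addition that $\e$ and $\kappa$ are small, that $f^\e$ is bounded, and that $\nabla W\in\W^{[d/2]+1,\infty}(\R^d)$. As in \cite{CC20}, the statement concerns given solutions, and no existence theorem enters our proof. The scaling $\gamma=1/\e$, $\lambda=\kappa/\e$, which appears in the proof in \cite{CC20}, is covered as well, because our basic estimate holds for all $\gamma$ and $\beta$.
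\end{remark}

Section \ref{sec_est} proves that basic estimate, and Section \ref{sec_pf} deduces Theorem \ref{thm_main} from it. Section \ref{sec_more}, which is not needed for the theorem, shows that the order $\e^2$ is optimal and that the constants can be taken independent of $T$.

\section{Quantitative error estimate between \eqref{kin} and \eqref{agg}}\label{sec_est}

In this section we assume only that $\nabla V$ and $\nabla W$ are globally Lipschitz, and we put
\[
L:=\kappa\big(\Lip(\nabla V)+2\Lip(\nabla W)\big).
\]

\begin{proposition}\label{prop_main}
Let $\gamma>0$, $\beta\ge0$ and $\lambda=\kappa\gamma$. Let $f$ be a weak solution of \eqref{kin} with
\begin{equation}\label{mom}
\iint(|x|^2+|v|^2)f_0\,dxdv+\int_0^T\!\!\iint(|x|^2+|v|^2)f\,dxdvdt<\infty,
\end{equation}
and let $\rho\in\mc([0,T];\mathcal P_2(\R^d))$ be a weak solution of \eqref{agg}. Then, for every $t\in[0,T]$,
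\[
W_2(\rho_f(t),\rho(t))\le e^{2Lt}\Big(W_2(\rho_{f_0},\rho_0)+\frac{K(f_0)}\gamma\Big),
\]
where $K(f_0):=\|v-b[\rho_{f_0}]\|_{L^2(f_0)}+\|b[\rho_{f_0}]\|_{L^2(f_0)}$.
\end{proposition}

\subsection{Lagrangian formulation}

Since $u_f$ may be rough, the field \eqref{field} need not generate a flow. We use instead the superposition principle for linear continuity equations \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS08}. Apart from basic measure theory, it is the only result that we quote.

\begin{proposition}\label{prop_sup}
Let $(\mu_t)$ be a Borel family of probability measures on $\R^n$ that solves $\pa_t\mu+\nabla\cdot(a\mu)=0$ weakly with initial datum $\mu_0$. Suppose that $a$ is a Borel vector field with $\int_0^T\!\int|a|^2\,d\mu_tdt<\infty$. Then, after a modification on a null set of times, $t\mapsto\mu_t$ is narrowly continuous on $[0,T]$. Moreover, there is a probability measure on $\mc([0,T];\R^n)$, concentrated on the absolutely continuous solutions of $\dot\xi=a(\xi,t)$, under which $\xi(t)$ has law $\mu_t$ for every $t\in[0,T]$.
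\end{proposition}

Given a probability space $(\Omega,\mathbb P)$, let $\HH:=L^2(\Omega;\R^d)$, with norm $\|\cdot\|$ and scalar product $\lal\cdot,\cdot\ral$. For $X\in\HH$ define $B(X):=b[\operatorname{law}X](X)$, that is,
\[
B(X)(\omega)=-\kappa\nabla V(X(\omega))-\kappa\int_\Omega\nabla W\big(X(\omega)-X(\omega')\big)\,d\mathbb P(\omega').
\]
This formula gives the pointwise bound
\[
|B(X)-B(Y)|\le\kappa\Lip(\nabla V)|X-Y|+\kappa\Lip(\nabla W)\big(|X-Y|+\E|X-Y|\big).
\]
Hence $B$ maps $\HH$ into itself, and
\begin{equation}\label{lip}
\|B(X)-B(Y)\|\le L\|X-Y\|.
\end{equation}

\begin{lemma}\label{lem_lift}
Under the assumptions of Proposition \ref{prop_main}, there are a probability space and curves $X,Y:[0,T]\to\HH$, with $X$, $\dot X$ and $Y$ absolutely continuous, such that:
\begin{itemize}
\item[(i)] $(X(t),\dot X(t))$ has law $f(t)$ and $Y(t)$ has law $\rho(t)$, for every $t$;
\item[(ii)] $\|X(0)-Y(0)\|=W_2(\rho_{f_0},\rho_0)$;
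\item[(iii)] for almost every $t$,
\begin{equation}\label{ode}
\ddot X=-\gamma\big(\dot X-B(X)\big)-\beta\big(\dot X-u_f(X,t)\big),\qquad \dot Y=B(Y).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We have $|b[\sigma](x)|\le C(1+|x|+\int|y|\,d\sigma)$ and, by the Cauchy--Schwarz inequality, $\rho_f|u_f|^2\le\int|v|^2f\,dv$. Together with \eqref{mom} and $\rho\in\mc([0,T];\mathcal P_2(\R^d))$, this gives
\begin{equation}\label{L2}
\int_0^T\!\!\iint|A|^2f\,dxdvdt+\int_0^T\!\!\int|b[\rho]|^2\,d\rho(t)\,dt<\infty.
\end{equation}
Proposition \ref{prop_sup} thus provides a measure $\eta$ on integral curves $(X,\dot X)$ of $A$, and a measure $\bar\eta$ on integral curves $Y$ of $b[\rho]$.

Let $\eta_x$ and $\bar\eta_y$ be their disintegrations with respect to $X(0)=x$ and $Y(0)=y$, and let $\pi$ be an optimal coupling of $\rho_{f_0}$ and $\rho_0$. On the product $\Omega$ of the two path spaces, set
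\[
\mathbb P:=\int\eta_x\otimes\bar\eta_y\,d\pi(x,y).
\]
The marginals of $\mathbb P$ are $\eta$ and $\bar\eta$, and $(X(0),Y(0))$ has law $\pi$. This proves (i) and (ii), and shows that \eqref{ode} holds along almost every path. The initial values belong to $\HH$. By (i) and \eqref{L2}, the pathwise derivatives $\dot X$, $\ddot X$, $\dot Y$ belong to $L^2(0,T;\HH)$. By Fubini's theorem, the integral forms of the equations therefore hold in $\HH$.
\end{proof}

\subsection{The differential inequality}

Recall that an absolutely continuous curve $\xi$ in a Hilbert space is differentiable almost everywhere. Its norm is absolutely continuous and satisfies $\|\xi\|\frac d{dt}\|\xi\|=\lal\xi,\dot\xi\ral$ and $\frac d{dt}\|\xi\|\le\|\dot\xi\|$ almost everywhere. Also, $\frac d{dt}\|\xi\|=0$ almost everywhere on the set $\{\xi=0\}$.

\begin{proof}[Proof of Proposition \ref{prop_main}]
Take $X$ and $Y$ from Lemma \ref{lem_lift}, and set
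\[
Z:=\dot X-B(X),\qquad D:=\|X-Y\|,\qquad R:=\|Z\|,\qquad S:=\|B(X)\|.
\]
All derivatives below are taken at almost every time. By \eqref{lip}, the curve $B(X)$ is absolutely continuous, and
\begin{equation}\label{dS}
S'\le\Big\|\frac d{dt}B(X)\Big\|\le L\|\dot X\|\le L(R+S).
\end{equation}
Since $\dot X-\dot Y=Z+B(X)-B(Y)$, we also have
\begin{equation}\label{dD}
D'\le R+LD.
\end{equation}
Next, $\int(v-u_f)f\,dv=0$, and $u_f-b[\rho_f]$ does not depend on $v$. Therefore
\[
\lal Z,\dot X-u_f(X,t)\ral=\iint(v-b[\rho_f])\cdot(v-u_f)f\,dxdv=\iint|v-u_f|^2f\,dxdv\ge0.
\]
By \eqref{ode}, this gives $\lal Z,\ddot X\ral\le-\gamma R^2$. Using \eqref{dS}, we obtain
\[
RR'=\lal Z,\ddot X\ral-\Big\lal Z,\frac d{dt}B(X)\Big\ral\le-\gamma R^2+L(R+S)R.
\]
We divide by $R$ where $R>0$, and use $R'=0$ where $R=0$, to get
\begin{equation}\label{dR}
R'\le-\gamma R+L(R+S).
\end{equation}
Adding \eqref{dS}, \eqref{dD} and \eqref{dR} with the weights in $Q=D+(R+S)/\gamma$ yields
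\[
Q'\le R+LD-R+\frac{2L}\gamma(R+S)\le2LQ.
\]
Hence $W_2(\rho_f(t),\rho(t))\le D(t)\le Q(t)\le e^{2Lt}Q(0)$. By Lemma \ref{lem_lift}, $Q(0)=W_2(\rho_{f_0},\rho_0)+K(f_0)/\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}: Large friction limit}\label{sec_pf}

It remains to verify \eqref{mom} and to bound $K(f_0^\e)$. Since $\nabla W$ is bounded, letting $|x-y|\to\infty$ in the definition of $c_W$ shows that $c_W\le0$. Thus $c_V>0$, and the second moments of $f_0^\e$ are bounded uniformly in $\e$. Consequently
\[
K(f_0^\e)\le\|v\|_{L^2(f_0^\e)}+2\kappa\big(c_V\|x\|_{L^2(f_0^\e)}+\|\nabla W\|_{L^\infty}\big)\le K_*
\]
with $K_*$ independent of $\e$. Moreover,
\[
|W(x-y)|\le|W(0)|+\|\nabla W\|_{L^\infty}(|x|+|y|)\le\tfrac12\big(V(x)+V(y)\big)+C.
\]
It follows that $\mf(f_0^\e)<\infty$ and that
\[
\mf(f^\e(t))\ge\frac12\iint(|v|^2+\lambda V)f^\e(t)\,dxdv-C\lambda.
\]
So \eqref{energy} implies \eqref{mom} for each fixed $\e$. Proposition \ref{prop_main} with $1/\gamma=\kappa\e$ now gives
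\[
\sup_{0\le t\le T}W_2^2(\rho^\e(t),\rho(t))\le2e^{4LT}\big(W_2^2(\rho_0^\e,\rho_0)+\kappa^2K_*^2\e^2\big).
\]
This is \eqref{main}, and integration in time gives \eqref{main_cc}. \qed

\section{Optimality and estimates for large times}\label{sec_more}

Throughout this section we work under the assumptions of Theorem \ref{thm_main} and keep the notation of Section \ref{sec_est}.

\subsection{Optimality of the rate}

\begin{proposition}
Suppose that $f_0^\e=f_0$ does not depend on $\e$, that $\rho_0=\rho_{f_0}$ has mean zero, and that $p:=\iint vf_0\,dxdv\ne0$. Then
\[
\liminf_{\e\to0}\frac1{\e^2}\int_0^TW_2^2(\rho^\e(t),\rho(t))\,dt>0.
\]
\end{proposition}

\begin{proof}
Put $a:=\kappa c_V$. Since $\nabla W$ is odd, $\E B(X)=-a\,\E X$, and likewise for $Y$. Also $\E u_f(X,t)=\E\dot X$. Taking expectations in \eqref{ode}, we find that $\E Y\equiv0$ and that $m:=\E X$ solves
\[
\ddot m+\gamma\dot m+a\gamma m=0,\qquad m(0)=0,\quad\dot m(0)=p.
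\]
For $\gamma>4a$ this gives
\[
m(t)=\frac{e^{r_+t}-e^{r_-t}}{r_+-r_-}\,p,\qquad r_\pm:=\frac{-\gamma\pm\sqrt{\gamma^2-4a\gamma}}2.
\]
Thus $\gamma m(t)\to e^{-at}p$ as $\gamma\to\infty$, for every $t>0$. The distance $W_2$ dominates the distance between the means, so $W_2(\rho^\e(t),\rho(t))\ge|m(t)|$. The claim follows from $\gamma=1/(\kappa\e)$ and Fatou's lemma.
\end{proof}

\subsection{Constants independent of the final time}

So far the condition $c_V+c_W>0$ has served only to give $c_V>0$. Its full strength removes the dependence on $T$. Set $\mu:=\kappa(c_V+c_W)$, so that $0<\mu\le L$.

\begin{proposition}
If $\gamma\ge4L^2/\mu$, then for every $t\in[0,T]$,
\[
W_2(\rho^\e(t),\rho(t))\le e^{-\mu t/2}\Big(W_2(\rho^\e_0,\rho_0)+\frac2\gamma K(f^\e_0)+\frac{4L}{\mu\gamma}\|b[\rho_0]\|_{L^2(\rho_0)}\Big).
\]
In particular, for small $\e$, both the supremum and the integral over $[0,T]$ of $W_2^2(\rho^\e,\rho)$ are at most $C\e^2+CW_2^2(\rho_0^\e,\rho_0)$, with $C$ independent of $\e$ and $T$.
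\end{proposition}

\begin{proof}
Let $X_1,X_2\in\HH$ and $G:=X_1-X_2$, and let $\tilde G$ be an independent copy of $G$. Symmetrizing the interaction term, which is possible because $\nabla W$ is odd, we get
\begin{equation}\label{mono}
\lal B(X_1)-B(X_2),G\ral\le-\kappa c_V\|G\|^2-\frac{\kappa c_W}2\,\E|G-\tilde G|^2\le-\mu\|G\|^2.
\end{equation}
The last step uses $c_W\le0$ and $\E|G-\tilde G|^2\le2\|G\|^2$.

Applied to $X$ and $Y$, inequality \eqref{mono} improves \eqref{dD} to $D'\le R-\mu D$. Applied to $Y(t+h)$ and $Y(t)$, divided by $h^2$, it gives $\lal\frac d{dt}B(Y),\dot Y\ral\le-\mu\|\dot Y\|^2$ as $h\to0$. Since $\dot Y=B(Y)$, the function $N:=\|B(Y)\|$ satisfies $N'\le-\mu N$. Finally, $S\le LD+N$, so \eqref{dR} gives $R'\le-\gamma R+L(R+LD+N)$.

For $\tilde Q:=D+\frac2\gamma R+\frac{4L}{\mu\gamma}N$ we therefore have
\[
\tilde Q'\le-\Big(\mu-\frac{2L^2}\gamma\Big)D-\Big(1-\frac{2L}\gamma\Big)R-\frac{2L}\gamma N\le-\frac\mu2\tilde Q,
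\]
because $\gamma\ge4L^2/\mu\ge2L+\mu$. Gr\"onwall's lemma completes the proof.
\end{proof}

\end{document}
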